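# Tight Bounds for the Short Counterexample Property of Threshold Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Threshold automata model fault-tolerant distributed algorithms for all system sizes at once. Their liveness verification rests on a theorem of Konnov, Lazić, Veith, and Widder. It shortens a schedule that keeps some process in a given set of locations to six accelerated transitions per rule. For several such sets, the known reduction needs an additional hypothesis and passes to a larger system.

We determine how short such schedules can be made within the same system. For an automaton with $n$ locations and $m$ rules, the optimal bound for one set is $2m$. For $k$ sets the bound is $m+O_k(n^{\lfloor k/2\rfloor+1})$, and this exponent is optimal for every $k$. For arbitrary Boolean combinations of emptiness tests the optimal bound is $2^{2^{\Theta(n+m)}}$. Consequently, accelerated counter systems have a short counterexample property for full LTL.

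## 1. Introduction

A process of a fault-tolerant algorithm typically waits until the number of received messages exceeds a threshold. The threshold depends on parameters such as the number of processes, so verification has to deal with infinitely many systems. Konnov, Veith, and Widder [6] showed that these systems have a common bound on their diameter if one *accelerated* transition may move many processes at once. Bounded model checking is therefore complete for reachability.

A counterexample to liveness must also satisfy invariants along the way. Konnov, Lazić, Veith, and Widder [5] studied this for a temporal logic $\mathsf{ELTL}_{\mathsf{FT}}$ and automata whose cycles are simple. Their main theorem [5, Theorem 6.3] concerns a schedule that changes no guard and maintains either one disjunction $\bigvee_{\ell\in \mathit{Locs}}\kappa[\ell]\neq0$ or one conjunction $\bigwedge_{\ell\in \mathit{Locs}}\kappa[\ell]=0$, where $\kappa[\ell]$ counts the processes in location $\ell$. Such a schedule has a representative with at most $6m$ transitions.

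For several disjunctions they obtain $4m$ transitions [5, Theorem 6.4]. However, the automaton must admit a *multiplier*, and the new schedule belongs to a system whose parameters are scaled by it. The NP upper bound for liveness by Balasubramanian, Esparza, and Lazić [1] also relies on scaling, and the recent tool TACO [3] treats only safety. Disjunctions of zero tests are excluded in [5, Section 8] on the grounds that they lead to undecidability.

**Contributions.** We require neither multipliers nor simple cycles, and we keep the parameter values unchanged.

1. For one disjunction, we improve $6m$ to $2m$, which is attained for every $m\ge2$.
2. For $k$ disjunctions, we prove the bound $m+2^{O(k)}\,n\,c^{\lfloor k/2\rfloor}$, where $c$ is the size of a largest strongly connected component. A lower bound matches it up to the factor $2^{O(k)}$.
3. For arbitrary propositional invariants, we prove matching doubly exponential bounds.
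4. We derive counterexample bounds with the optimal exponent for $\mathsf{ELTL}_{\mathsf{FT}}$. We also show that parameterized model checking of full LTL is decidable in the accelerated semantics of [5].

## 2. The Model

We use the definitions of [5].

### 2.1 Threshold Automata

A threshold automaton has a set $\mathcal L$ of $n$ *locations*, some of them initial, and a set $\mathcal R$ of $m\ge1$ *rules*. It has shared variables and parameters over $\mathbb N_0$. A *resilience condition* in linear integer arithmetic restricts the parameters.

A rule has a source location, a target location, a conjunction of *guards*, and a non-negative update vector $\mathbf u$ for the shared variables. A guard compares one shared variable, by $\ge$ or $<$, with an affine function of the parameters. We write $\Phi$ for the set of guards.

Locations and rules form a directed multigraph. Let $c$ be the largest number of locations in one of its strongly connected components. A rule is *cyclic* if it lies on a cycle, possibly a self-loop. As in [5], **cyclic rules have update $\mathbf 0$**. We assume nothing else about cycles.

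### 2.2 Counter Systems

A configuration $\sigma=(\kappa,\mathbf g,\mathbf p)$ consists of counters $\kappa\in\mathbb N_0^{\mathcal L}$ and values of the shared variables and parameters. Its *support* is $\{\ell:\kappa[\ell]\ne0\}$. In an initial configuration $\mathbf g=\mathbf 0$, all processes are in initial locations, and their number is a given linear function of $\mathbf p$.

A *transition* $(r,a)$ has a *factor* $a\in\mathbb N_0$. It is applicable if the source of $r$ holds at least $a$ processes and the guards of $r$ hold at $\mathbf g+i\mathbf u$ for $0\le i<a$. It moves $a$ processes along $r$ and adds $a\mathbf u$ to $\mathbf g$.

A *schedule* $\tau$ is a sequence of transitions, and its length is their number. Applied to $\sigma$, it *visits* $\sigma$ and the configuration after each transition. If $\tau$ is finite, the last of these is $\tau(\sigma)$. A schedule is *steady* if all visited configurations agree on all guards.

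## 3. Invariants and Representatives

A *propositional formula* is a Boolean combination of guards and tests $\kappa[\ell]=0$. A schedule *maintains* it if it holds in every visited configuration. A *$k$-invariant* is a formula

$$\bigwedge_{\ell\in Z}\kappa[\ell]=0\ \wedge\ \bigwedge_{j=1}^{k}\ \bigvee_{\ell\in \mathit{Locs}_j}\kappa[\ell]\ne0 ,\qquad Z,\mathit{Locs}_j\subseteq\mathcal L .$$

The logic $\mathsf{ELTL}_{\mathsf{FT}}$ is built with $\mathbf F$, $\mathbf G$, and $\wedge$ from basic formulas $\psi$ and $\gamma\vee\psi$. Here $\psi$ is a $k$-invariant for some $k$, and $\gamma$ is a Boolean combination of guards. Temporal formulas are evaluated on the sequence of visited configurations.

**Definition 3.1.** An *instance* consists of a threshold automaton, a propositional formula $\psi$, a configuration $\sigma$, and a finite steady schedule $\tau$ that is applicable to $\sigma$ and maintains $\psi$. A *representative* is any steady schedule that is applicable to $\sigma$, maintains $\psi$, and ends in $\tau(\sigma)$.

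## 4. The Length of Representatives

We start with the case treated in [5, Theorem 6.3].

**Theorem 4.1.** *Every instance with a $1$-invariant has a representative of length at most $m+\min\{m,n-1\}\le 2m$. For every $m\ge2$, some such instance has no representative shorter than $2m$.*

A second disjunction already rules out a linear bound.

**Example 4.2.** One process walks along a path of length $d$, and another along a cycle of length $d$. The path leaves $\mathit{Locs}_1$ and $\mathit{Locs}_2$ alternately, at every second location. The cycle meets each of the two sets in one location, and these locations differ. The second process must complete a round for every four steps of the first, so about $d^2/4$ transitions are needed. There are no guards to prevent scaling. Thus the linear bound of [5, Theorem 6.4] depends on passing to a larger system. ◁

Our main theorem gives the exact exponent for every $k$. Put $s=\lfloor k/2\rfloor$ and

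$$D_k\;=\;m+k\,54^k\cdot\min\Big\{(s+1)\,n\,c^{s},\ \binom{n+s}{s+1}\Big\}.$$

**Theorem 4.3.** *Let $k\ge0$.*

*(a) Every instance with a $k$-invariant has a representative of length at most $D_k$.*

*(b) For all positive multiples $c,d$ of $4$, there is an instance with a $k$-invariant whose representatives all have length at least $d\,(c/4)^s$. Its automaton is a disjoint union of a path of length $d$ and $s$ cycles of length $c$, so $n=m+1=d+1+sc$.*

For $d\ge sc$, the bound in (b) is at least $(n-1)c^s/(2\cdot4^s)$. For $d=c$, it is $c^{s+1}/4^s$, while $\binom{n+s}{s+1}\le(3c+3)^{s+1}$. Hence both terms of the minimum are tight up to a factor $2^{O(k)}$.

The exponent has the following explanation. We make one process responsible for each disjunction and reorder the schedule suitably. A process with a single responsibility is then relieved of it before its next step, and at that moment it can catch up on any steps that were skipped. Its location need not be remembered. What remains are the locations of the moving process and of at most $\lfloor k/2\rfloor$ processes with two or more responsibilities.

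Finally, a bound independent of the parameters exists for every invariant.

**Theorem 4.4.**

*(a) Every instance has a representative of length less than $\big(2\,n^{2n}\,2^{n^22^m}\big)^{3^n}=2^{2^{O(n+m)}}$.*

*(b) For every $h\ge1$, there is an instance with $O(h)$ locations and rules, and a formula with $O(h)$ symbols, whose representatives all have length at least $2^{2^{h-1}}$.*

The proofs are in Appendix A.

**Example 4.5.** The remaining hypotheses are necessary. If a self-loop increments a variable, a single process needs unboundedly many transitions to reach large values. Next, let many processes travel along $\ell_0\to\ell_1\to\ell_2\to\ell_3$. The counting invariant $\kappa[\ell_1]\le1$ forces them to pass one by one. So would $\kappa[\ell_1]=0\vee\kappa[\ell_2]=0$, if it were also evaluated inside accelerated transitions. Thus Theorem 4.4 depends on the semantics of [5]. For $k$-invariants, evaluation inside transitions makes no difference. ◁

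## 5. Application to Safety and Liveness

A *lasso* is an infinite schedule $\vartheta\rho^\omega$ in which $\rho$ is non-empty and returns to the configuration where it starts. Its length is $|\vartheta\rho|$. In the following, $\varphi$ describes the counterexamples to a specification.

**Corollary 5.1.** *Let $\varphi\in\mathsf{ELTL}_{\mathsf{FT}}$ have $f$ temporal operators, and $k$ disjunctions of counter tests in the scope of $\mathbf G$. If some infinite schedule from $\sigma$ satisfies $\varphi$, then so does a lasso from $\sigma$ of length at most $2(|\Phi|+f+1)D_k$. The exponent $\lfloor k/2\rfloor+1$ of $n$ is optimal, even if the initial configuration and the parameter values may be changed.*

**Corollary 5.2.** *Let $\varphi$ be any LTL formula over guards and tests $\kappa[\ell]=0$. If some infinite schedule from $\sigma$ satisfies $\varphi$, then so does a lasso from $\sigma$ of length at most $(|\Phi|+2)\cdot2^{|\varphi|\,2^{O(n+m)}}$. It is decidable whether such a schedule exists for some admissible parameter values and some initial configuration.*

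The proofs are in Appendix B.

## 6. Conclusions

The short counterexample property holds for all propositional invariants, without multipliers or simple cycles. In particular, the undecidability expected in [5, Section 8] does not arise in the accelerated semantics defined there. Corollary 5.2 makes no claim about formulas evaluated after every step of a single process. Also, the representatives of [5] follow a fixed order of rules, which is convenient for SMT encodings, whereas our order depends on the schedule.

Several of our tools come from earlier work. Threads and the outline of the case distinction for one disjunction are from [5], and moving steps to the left is Lipton's method [8]. Runs under a $k$-invariant are a directed version of the tape reconfiguration problem of Bousquet et al. [2]. They reduce the number of tapes to $2k$ for $k$ letters, and Lemma A.3 is an analogue of their reduction. The exponent $\lfloor k/2\rfloor+1$ comes from Proposition A.4, whose choice of instants to compare is inspired by McMillan's cut-off argument [10].

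Rerouting processes along occupied locations is familiar from immediate observation nets [4]. The induction in Proposition A.6 adapts the thin configurations with which Künnemann et al. [7] sharpened Rackoff's bound [11]. The doubly exponential lower bound uses Lipton's repeated squaring [9].

# APPENDIX

## A. Detailed Proofs for Section 4

### A.1 Preliminaries

Fix an instance. A rule is *used* if it has a positive factor in $\tau$. In all our upper bound constructions, only used rules receive positive factors. Two schedules are *equivalent* if they have the same initial counters, the same final counters, and the same total factor for each non-cyclic rule.

**Lemma A.1.** *Let $\tau'$ be equivalent to $\tau$, give positive factors only to used rules, and never take more processes from a location than it holds. Then $\tau'$ is applicable to $\sigma$, is steady, and ends in $\tau(\sigma)$. Every location that stays empty under $\tau$ stays empty under $\tau'$.*

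*Proof.* Only non-cyclic rules change shared variables, so their final values agree. All intermediate values, including those inside a transition, lie between the values in $\sigma$ and in $\tau(\sigma)$. Each guard is monotone in its variable and has the same truth value at both ends, so it is constant. In particular, the guards of used rules hold throughout. No used rule enters a location that stays empty under $\tau$. ∎

We may thus ignore guards, shared variables, and the set $Z$. We also use the following fact repeatedly. A multiset of rules that enters each location as often as it leaves it decomposes into cycles, and hence contains only cyclic rules.

We now give the processes names. A *move* is one step of one process, and a *run* is a sequence of moves from a given placement of the processes. The moves of one process form a walk, its *thread*.

For a $k$-invariant, call $1,\dots,k$ *colors*. A process *covers* color $j$ while it is in $\mathit{Locs}_j$. A run is *covering* if all colors are covered at all times. Splitting $\tau$ into moves yields a covering run, because the support inside a transition contains the support before it.

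**Lemma A.2.** *Every run is equivalent to a schedule of at most $m$ transitions that needs only the processes that move in the run.*

*Proof.* Count how often each rule is taken. While the rules with positive count contain a cycle, subtract one along that cycle. Then execute each remaining rule once, with its count as the factor, in a topological order of the sources. When the rules leaving $\ell$ are executed, all rules entering $\ell$ have been executed. The final number of these processes in $\ell$ is non-negative, so enough of them are available. ∎

### A.2 Representatives for One Disjunction

*Proof of Theorem 4.1.* Let $S=\mathit{Locs}_1$. To *simplify* a walk means to delete closed subwalks until it is a simple path. This deletes only cyclic rules. We construct a covering prefix after which some process has finished in $S$. Lemma A.2 then handles all remaining moves with $m$ transitions.

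*Case 1: There are distinct processes $p,q$ such that $p$ starts in $S$ and $q$ ends in $S$.* Execute the simplified thread of $q$ while $p$ waits.

Otherwise, one process $p$ is both the only one that starts in $S$ and the only one that ends there.

*Case 2: The thread of $p$ stays in $S$.* Execute it, simplified.

*Case 3: The thread of $p$ leaves $S$.* Then another process $q$ visits $S$. If the two threads share a location, exchange their suffixes from that location. Now $q$ ends in $S$, and the construction of Case 1 applies. If the threads are disjoint, first move $q$ into $S$ along a simplified prefix of its thread. Then execute the simplified thread of $p$.

In all cases the prefix consists of one simple path or two disjoint ones. So it has at most $\min\{m,n-1\}$ moves.

For the lower bound, let two processes travel from $\ell_0$ to $\ell_m$ along a path with $m\ge2$ rules, and let $S=\{\ell_0,\ell_m\}$. Sending one after the other maintains the invariant. A transition with factor $2$ would put both processes in an inner location, either before or after it. Hence $2m$ transitions are necessary. ∎

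### A.3 Representatives for $k$ Disjunctions

**Lemma A.3.** *Every covering run can be reordered, keeping its threads, into $\pi_1\pi_2$ such that:*

1. *there is a set $T$ of at most $3k$ processes that make all moves of $\pi_1$ and by themselves cover all colors throughout $\pi_1$;*
2. *the processes that do not move in $\pi_2$ cover all colors throughout $\pi_2$.*

*Proof.* Choose sets $A$ and $B$ of at most $k$ processes each, which cover all colors initially and finally, respectively. Form a bipartite graph by joining each process outside $A\cup B$ to the colors that it covers at some time.

By König's theorem, there are a maximum matching and a vertex cover consisting of exactly one endpoint of each matching edge. Let $X$ be the colors and $Y$ the processes in this vertex cover, and let $U$ be the processes matched to $X$. Then $U\cap Y=\emptyset$ and $|U|+|Y|\le k$. Put $T=A\cup B\cup U\cup Y$.

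In $\pi_1$, each process of $U$ first follows its thread until it covers its matched color. Meanwhile $A$ covers all colors. Next, the processes of $A\cup B\cup Y$ make all their moves in the original order. During this phase $U$ covers $X$. A color outside $X$ has all its neighbors in $Y$, so it is covered as in the original run.

The remaining moves form $\pi_2$, during which $B$ rests in its final locations. ∎

Let $\mu$ be the minimum in the definition of $D_k$.

**Proposition A.4.** *Every covering run of $t$ processes is equivalent to a covering run with at most $t\,3^{t-1}2^k\mu$ moves.*

*Proof.* Take a shortest equivalent covering run and fix a process $p$. We show that $p$ makes at most $3^{t-1}2^k\mu$ moves. Among the covering runs with the same threads, choose one that maximizes the sum of the indices of the moves of $p$. A *checkpoint* is an instant immediately before a move of $p$.

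**Step 1: Keepers.** Consider a checkpoint. A process is *finished* if it never moves again. The *keeper* of a color is the process that, among those currently covering it, makes its next move last. Finished processes count as moving at time $\infty$, with ties broken arbitrarily.

> (K) Every unfinished process $q\ne p$ keeps a color that it does not cover after its next move.

Suppose not, and shift the next move of $q$ to the checkpoint. Consider the instants between the new and the old place of this move. The colors kept by $q$ are still covered by $q$. Any other color that $q$ covered has a keeper that rests throughout these instants. The run therefore stays covering, and the sum of the indices of $p$ grows. This contradiction proves (K).

An unfinished process $q\neq p$ is *light* if it keeps exactly one color, denoted $\chi(q)$, and *heavy* otherwise. Let $Q$ and $H$ be the sets of light and heavy processes. By (K), a heavy process keeps at least two colors, so $|H|\le s$. The *signature* of the checkpoint consists of $Q$, $H$, the set $\chi(Q)$, and the multiset of locations of $H\cup\{p\}$.

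**Step 2: At most $3^{t-1}2^k\mu$ signatures occur.** There are at most $3^{t-1}2^k$ choices for the first three entries. Fix them, and let $e=|H|+1\le s+1$. The number of multisets of $e$ locations is at most $\binom{n+s}{s+1}$.

For the other bound, cut the run whenever one of these $e$ processes enters a new strongly connected component. Charge each piece to that process and component. Charge the first piece to $p$ and its initial component. No pair is charged twice, and a piece charged to a component $C$ contains at most $|C|\,c^{e-1}$ placements of the $e$ processes. The total is at most $e\,n\,c^{e-1}\le(s+1)\,n\,c^s$.

**Step 3: No signature occurs twice.** Suppose the run is $\alpha\beta\gamma$, where the instants before and after $\beta$ are distinct checkpoints with the same signature. Let $z,z'$ be their placements and $\chi,\chi'$ their maps on $Q$. Both maps are injective, and they have the same image. The finished processes are the same at both checkpoints, so they do not move in $\beta$. Let $\beta_q$ be the sequence of moves of $q$ in $\beta$.

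We execute $\alpha$ and rename the processes of $H\cup\{p\}$ so that their locations agree with $z'$. Then we execute $\gamma$, inserting each $\beta_q$ with $q\in Q$ before the first move of $q$. This omits exactly the moves of $H\cup\{p\}$ in $\beta$. These include a move of $p$, and they enter each location as often as they leave it. The new run is thus equivalent and shorter. To reach a contradiction, it remains to place the insertions so that it is covering.

Let $W\subseteq Q$ contain the processes whose $\beta_q$ has not been inserted yet. We maintain two conditions, which hold initially:

- no process of $W$ moves in the prefix of $\gamma$ executed so far;
- $\chi(W)=\chi'(W)$.

Let $y$ be the placement of the original run after this prefix. The new placement agrees with $y$, except that each $q\in W$ is in $z_q$ instead of $z'_q$. We claim:

> (C) Every color $j\notin\chi'(W)$ is covered by a process outside $W$.

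Some process covers $j$ in $y$. If it belongs to $W$, it has not moved since the second checkpoint. Then neither has the keeper of $j$ at that checkpoint. This keeper still covers $j$, and it is outside $W$ because $j\notin\chi'(W)$. This proves (C).

The processes of $W$ cover $\chi(W)=\chi'(W)$. So all colors are covered whenever the two conditions hold. In particular, if the next move of $\gamma$ belongs to a process outside $W$, we simply execute it.

Suppose the next move belongs to $q_0\in W$. By (K), this move makes $q_0$ give up $\chi'(q_0)$, so another process $q^*$ covers this color in $y$. The process $q^*$ has moved since the second checkpoint, as otherwise $q_0$ would not have been the keeper. Hence $q^*\notin W$.

Define $q_1,q_2,\dots\in W$ by $\chi(q_{i+1})=\chi'(q_i)$. Since $\chi^{-1}\circ\chi'$ permutes $W$, there is a least $r\ge1$ with $q_r=q_0$. Insert $\beta_{q_1},\dots,\beta_{q_r}$ in this order. While $q_i$ moves, other processes cover all colors:

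- colors outside $\chi(W)$ are covered by (C);
- $\chi(q_1)=\chi'(q_0)$ is covered by $q^*$;
- for $1<a\le i$, the color $\chi(q_a)=\chi'(q_{a-1})$ is covered by $q_{a-1}$, which has reached its location in $z'$;
- every other color $\chi(q)$ with $q\in W$ is covered by $q$, which is still in $z_q$.

Removing $q_1,\dots,q_r$ from $W$ preserves both conditions, and we continue with $\gamma$. Every light process moves in $\gamma$, so $W$ is empty at the end. ∎

*Proof of Theorem 4.3(a).* Apply Lemma A.3. Shorten $\pi_1$, viewed as a run of $T$ alone, by Proposition A.4. This leaves at most $3k\cdot3^{3k-1}2^k\mu=k\,54^k\mu$ moves. Replace $\pi_2$ by at most $m$ transitions using Lemma A.2. By Lemma A.1, the result is a representative. ∎

*Proof of Theorem 4.3(b).* Track $0$ is a path with positions $0,\dots,d$. Tracks $1,\dots,s$ are cycles with positions $0,\dots,c-1$. There are no guards. Process $i$ starts at position $0$ of track $i$. For $1\le i\le s$, the invariant has one disjunction over each of the following sets:

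- position $0$ of track $i$, together with all positions $\not\equiv0\pmod 4$ of track $i-1$;
- position $1$ of track $i$, together with all positions $\not\equiv2\pmod 4$ of track $i-1$.

For odd $k$, add the disjunction over all locations. The invariant says that process $i$ is at $0$ whenever process $i-1$ is at a position $\equiv0$, and at $1$ whenever process $i-1$ is at a position $\equiv2$.

Define $\mathit{advance}(i)$ recursively. It first moves process $i$ one step. If $i<s$, it then calls $\mathit{advance}(i+1)$ once if the new position is $\equiv1$, and $c-1$ times if it is $\equiv3\pmod4$. Let $\tau$ consist of $d$ calls of $\mathit{advance}(0)$. Process $i+1$ moves only while process $i$ is at an odd position, and it arrives where it is needed next. So $\tau$ maintains the invariant.

In any representative, process $0$ makes $d$ moves. If process $i-1$ makes at least $4a$ moves, then process $i$ goes from $0$ to $1$ and back at least $a$ times, which takes $ac$ moves. By induction, process $s$ makes at least $d(c/4)^s$ moves, each in a separate transition. ∎

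### A.4 Representatives for Arbitrary Propositional Formulas

Consider a schedule with counter vectors $\kappa_0,\kappa_1,\dots$ and supports $S_0,S_1,\dots$. Its *layered graph* has the nodes $(i,\ell)$ with $\ell\in S_i$. There is a waiting edge from $(i-1,\ell)$ to $(i,\ell)$ whenever both nodes exist. If transition $i$ has a positive factor, there is also an edge labeled with its rule, from the source in layer $i-1$ to the target in layer $i$.

Each process traces a path in this graph. Conversely, a family of paths from layer $0$ to layer $i$ defines a schedule of length $i$, whose factors count the paths on the labeled edges. If the family visits every node of these layers, this schedule has the supports $S_0,\dots,S_i$.

The *type* of a walk in the automaton consists of its first location, its set of non-cyclic rules, and its last location. A walk takes each non-cyclic rule at most once, and there are at most $n^22^m$ types. Let $P_i$ be the set of types of *all* paths from layer $0$ to layer $i$.

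**Lemma A.5.** *Let $i<i'$ satisfy $P_i=P_{i'}$ and $\kappa_{i'}[\ell]\ge\min\{\kappa_i[\ell],\,n(i+1)\}$ for all $\ell$. Then the first $i'$ transitions are equivalent to a schedule of length $i$ with supports $S_0,\dots,S_i$.*

*Proof.* Split the path of each process into a *head*, from layer $0$ to layer $i$, and a *tail*, from layer $i$ to layer $i'$. Mark at most $n(i+1)$ heads that together visit all nodes of layers $0,\dots,i$. Put $y[\ell]=\min\{\kappa_i[\ell],\kappa_{i'}[\ell]\}$. By hypothesis, at most $y[\ell]$ marked heads end in $\ell$. Retain exactly $y[\ell]$ heads ending in $\ell$, including all marked ones.

For each $\ell$, link $y[\ell]$ of the tails ending in $\ell$ one-to-one to $y[\ell]$ of the tails starting in $\ell$. Viewed as walks in the automaton, the linked tails form closed walks and open chains. Discard the closed walks, which contain only cyclic rules. Exactly $\kappa_i[\ell]-y[\ell]$ chains start in $\ell$, and exactly $\kappa_{i'}[\ell]-y[\ell]$ end there. So we can append the chains bijectively to the heads that were not retained.

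If a walk has a type in $P_i$ and we append a tail, the result has a type in $P_{i'}=P_i$. By induction along its chain, every extended head has a type in $P_i$. Replace it by a path of this type from layer $0$ to layer $i$.

These paths and the retained heads visit every node of layers $0,\dots,i$. They lead from $\kappa_0$ to $\kappa_{i'}$, and they take each non-cyclic rule as often as the original heads and tails together. ∎

We prove the bound in a form that also covers temporal formulas. A finite automaton *reads* a schedule by reading the support after each transition.

**Proposition A.6.** *Suppose a nondeterministic finite automaton with $w$ states can go from state $b$ to state $b'$ while reading $\tau$. Then it can do so on an equivalent steady schedule from $\sigma$ of length less than $C^{3^n}$, where $C=2w\,n^{2n}\,2^{n^22^m}$.*

*Proof.* Take a shortest such schedule, and fix a computation of the finite automaton on it from $b$ to $b'$. Let $M_{-1}=1$ and $M_e=C^{3^e}$ for $e\ge0$.

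Sort the counters of a configuration as $a_1\le\dots\le a_n$. Its *rank* is the largest $e\in\{0,\dots,n\}$ such that $a_j<nM_{j-1}$ for all $1\le j\le e$. At rank $e$, we have $a_j\ge nM_e$ for all $j>e$.

We show by induction on $e$ that no $M_e$ consecutive configurations all have rank at most $e$. This is trivial for $e=-1$, and the case $e=n$ proves the proposition.

Suppose such a window exists for some $e\ge0$. Number its configurations from $0$, and define the sets $P_i$ from the layered graph of the window. Divide the window into blocks of $M_{e-1}$ configurations. By the induction hypothesis, each block contains a configuration of rank exactly $e$. So the number of such configurations is at least

$$M_e/M_{e-1}\ \ge\ C^{(3^e+1)/2}.$$

For each of them, record the state of the finite automaton, the set $P_i$, and the counter vector truncated at $nM_e$. The truncated vector is determined by the locations and values of the $e$ smallest counters. The number of possible records is therefore at most

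$$w\cdot2^{n^22^m}\cdot\prod_{j=1}^{e}n^2M_{j-1}\ \le\ \tfrac12\,C^{(3^e+1)/2}.$$

Hence two indices $i<i'$ have the same record. As $i+1\le M_e$, Lemma A.5 replaces the first $i'$ transitions of the window by $i$ transitions. The finite automaton reaches the same state after them. Together with Lemma A.1, this contradicts minimality. ∎

*Proof of Theorem 4.4(a).* The guards are constant, so the truth of $\psi$ depends only on the support. Apply Proposition A.6 to the one-state automaton that can read exactly the supports satisfying $\psi$. ∎

*Proof of Theorem 4.4(b).* We encode nondeterministic programs over registers. Their instructions are the blocking tests $u=0$ and $u\neq0$, and $\mathit{move}(u,v)$. The latter transfers an arbitrary *positive* number of processes from $u$ to $v$, and blocks if $u$ is empty.

**Encoding.** Each register is a location. A single controller process walks through the flowchart, which has an unconstrained location between any two instructions. A test is a control location $o$ with the clause $\kappa[o]\ne0\to\kappa[u]=0$ or $\kappa[o]\ne0\to\kappa[u]\ne0$. An occurrence of $\mathit{move}(u,v)$ has three consecutive control locations $o_1,o_2,o_3$, a private location $g$ with rules $u\to g\to v$, and the clauses

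$$\kappa[g]\ne0\to\bigvee_{j=1}^3\kappa[o_j]\ne0,\qquad\quad \kappa[o_2]\ne0\to\kappa[g]\ne0 .$$

Thus $g$ is empty outside the instruction and occupied at some time during it. Let $\psi$ be the conjunction of all clauses. Schedules that maintain $\psi$ and take the controller from entry to exit correspond to terminating executions. Each executed instruction costs at least one transition.

We abbreviate "while $u\ne0$: $\mathit{move}(u,v)$" by $\mathit{flush}(u,v)$. Non-recursive procedures cost constant size per call site. Each procedure owns one process, which a call moves to a register for that call site. To return, the controller guesses the site and moves the process back, which blocks on a wrong guess.

**The program.** Let $N_0=1$ and $N_{i+1}=N_i^2+1$. Each level $i\le h$ has registers $x_i,y_i$, which start with $N_i$ processes each. Every such register $u$ has three companions $\bar u,u',\bar u'$, which start empty. At level $0$, the procedure $\mathit{dec}(u)$ is $\mathit{move}(u,\bar u)$. At level $i+1$ it is:

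```
move(u, ū')
while x_i ≠ 0:
    dec(x_i)
    while y_i ≠ 0:
        dec(y_i)
        either move(u, u') or move(ū, ū')
    flush(ȳ_i, y_i)
flush(x̄_i, x_i)
flush(u', u); flush(ū', ū)
```

Suppose that $u$ has level $j$ and is non-empty, that $u$ and $\bar u$ hold $N_j$ processes together, that $u'$ and $\bar u'$ are empty, and that all lower levels are in their initial state. We claim that $\mathit{dec}(u)$ can terminate, and that every terminating execution transfers exactly one process from $u$ to $\bar u$ and changes nothing else.

This is clear at level $0$. At level $i+1$, the induction hypothesis shows that the inner loop body runs exactly $N_i^2$ times and that level $i$ is restored. Before the last line, $N_i^2+1=N_{i+1}$ instructions therefore each remove a positive number of processes from $u$ or $\bar u$. These registers hold $N_{i+1}$ processes together and receive none. So each instruction must remove exactly one, and this is possible. The last line then gives the claimed effect.

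The main program is "while $x_h\ne0$: $\mathit{dec}(x_h)$". It has a terminating execution, which yields $\tau$. Every terminating execution has $N_h\ge2^{2^{h-1}}$ iterations. The whole program has size $O(h)$. ∎

## B. Detailed Proofs for Section 5

Each process takes each non-cyclic rule at most once, so every schedule visits finitely many configurations. An LTL formula $\varphi$ has an equivalent Büchi automaton with $2^{O(|\varphi|)}$ states [12]. On a schedule satisfying $\varphi$, an accepting computation repeats some pair of a configuration and an accepting state. As in [5, Proposition 4.2], this yields a lasso $\vartheta\rho^\omega$ from the same configuration that satisfies $\varphi$.

*Proof of Corollary 5.1.* Along the lasso, each guard and each subformula $\mathbf F\xi$ or $\mathbf G\xi$ changes its truth value at most once, and never in the loop. Mark the following positions of $\vartheta\rho$:

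- its start, and both ends of the loop;
- both ends of each transition at which such a truth value changes;
- for each $\mathbf F\xi$ that holds in the loop, one position of the loop where $\xi$ holds.

Each guard and each temporal subformula contributes at most two marks, so there are at most $2(|\Phi|+f+1)$ segments. Keep the segments of length one. Any other segment is steady. On such a segment, take the conjunction of the basic formulas in the scope of $\mathbf G$ that hold throughout it. Since guards are constant, this amounts to an invariant with at most $k$ disjunctions. Replace the segment by a representative from Theorem 4.3, or by a transition with factor $0$ if that representative is empty.

Two statements follow by simultaneous induction on subformulas.

1. A subformula that held at a marked position still holds there.
2. A subformula in the scope of $\mathbf G$ that held throughout a segment holds throughout its replacement.

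Basic formulas and conjunctions are immediate. If $\mathbf F\xi$ held at a marked position, then $\xi$ held at a marked position that is not earlier or lies in the loop, and (1) applies to $\xi$. If $\mathbf G\xi$ held at a marked position, then $\xi$ held throughout all later segments and the loop, and (2) applies to $\xi$. Statement (2) for $\mathbf F\xi$ and $\mathbf G\xi$ follows from (1) at the last and the first position of the segment, respectively. Hence the new lasso satisfies $\varphi$.

For optimality, take the automaton of Theorem 4.3(b) with $d=c$, and let the number of processes be an unrestricted parameter. Add a single initial location. Connect it to position $0$ of each track $i$ by a rule that has the guard $x_i<1$ and increments $x_i$. Then at most one process ever enters each track. With $\ell_0,\ell_d$ the ends of track $0$, consider

$$\varphi=\mathbf F\big(\kappa[\ell_0]\ne0\ \wedge\ \mathbf G\,\psi\ \wedge\ \mathbf F\,\kappa[\ell_d]\ne0\big).$$

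This formula is satisfied by some schedule whenever there are at least $s+1$ processes. When $\kappa[\ell_0]\ne0\wedge\psi$ holds, every track has its process at position $0$. By the proof of Theorem 4.3(b), at least $c^{s+1}/4^s=\Omega_k(n^{s+1})$ further transitions precede the first visit to $\ell_d$. ∎

*Proof of Corollary 5.2.* Keep the at most $|\Phi|$ transitions of $\vartheta$ that change a guard, and the first transition of $\rho$. The rest of $\vartheta\rho$ consists of at most $|\Phi|+2$ steady segments. On each of them, the input of the Büchi automaton depends only on the supports. Shorten each by Proposition A.6, preserving the configurations and the Büchi states at both ends. The resulting lasso is accepted and has length at most $(|\Phi|+2)\,C^{3^n}$, where $w=2^{O(|\varphi|)}$.

To decide existence, enumerate all lassos up to this length symbolically, by their rules, supports, guard values, and loop start. These data determine whether $\varphi$ holds. The existence of matching parameters, initial counters, and factors is expressible in linear integer arithmetic. Indeed, by monotonicity, the guards of a transition with factor $a\ge1$ need to be checked only at $\mathbf g$ and $\mathbf g+(a-1)\mathbf u$. Linear integer arithmetic is decidable. ∎
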